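# Recovering a structure from its tree of tuples, one jump at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gonzalez, Harrison-Trainor and Knight proved, by a worker construction, that a structure of ELL-rank at most $\alpha$ can be recovered from its tree of tuples by an effective $\Delta^0_\alpha$ operator. We give a short, self-contained proof. Its main step removes one Turing jump from a winning strategy in a Banach–Mazur game. For $\alpha=\lambda+n$ with $\lambda$ a limit ordinal, the same proof gives a $\Delta^0_\lambda$ operator. This answers a question of those authors for all infinite successor ordinals.

## 1. Introduction

### Definitions

Let $\mathcal A$ be a countably infinite structure in a fixed finite relational language. Its *tree of tuples* $T_{\mathcal A}$ [FS, HM] is defined as follows. The root represents the empty tuple. A node representing $\bar a$ has, for each $a\notin\bar a$, infinitely many children representing $\bar aa$. Each node is labelled by the atomic type of its tuple. A copy of $T_{\mathcal A}$ presents only the predecessor function and the labels.

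For tuples of equal length in $\mathcal A$, write $\bar a\equiv_0\bar b$ if they have the same atomic type. For $\beta>0$, write $\bar a\equiv_\beta\bar b$ if, for every $\gamma<\beta$,

$$\forall\bar c\,\exists\bar d\ (\bar a\bar c\equiv_\gamma\bar b\bar d)\qquad\text{and}\qquad\forall\bar d\,\exists\bar c\ (\bar a\bar c\equiv_\gamma\bar b\bar d).$$

The *ELL-rank* of $\mathcal A$ [GHK] is the least $\alpha$ with the following property.

> $(R_\alpha)$ For every $\bar a$ there are $\beta<\alpha$ and $\bar e$ such that, for all $\bar a'$ and $\bar e'$, if $\bar a\bar e\equiv_\beta\bar a'\bar e'$ then $\bar a\equiv_\alpha\bar a'$.

The structure has *Scott rank at most $\alpha$* [M1] if every automorphism orbit is defined by an infinitary $\Sigma_\alpha$ formula. This implies $(R_\alpha)$. Indeed, $\bar a$ satisfies a disjunct $\exists\bar y\,\psi(\bar x,\bar y)$ of the definition of its orbit, where $\psi$ is $\Pi_\beta$ for some $\beta<\alpha$. Take $\bar e$ to be a witness for $\bar y$, and note that $\equiv_\beta$ preserves $\Pi_\beta$ formulas, by induction on $\beta$.

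We use the conventions of [AK]. The complete $\Delta^0_\alpha(T)$ oracle is $T^{(\alpha-1)}$ for finite $\alpha$ and $T^{(\alpha)}$ for infinite $\alpha$. Applying a fixed Turing functional to this oracle gives an *effective $\Delta^0_\alpha$ operator*. As in [GHK], an operator need only be defined on the trees under consideration. For ordinals, $2(\lambda+n)=\lambda+2n$ when $\lambda$ is a limit and $n$ is finite.

### Previous results

Harrison-Trainor and Montalbán [HM] showed that $T_{\mathcal A}$ can have a computable copy when $\mathcal A$ has none. They also noted that a sufficiently generic path through the tree yields a copy of $\mathcal A$. For Scott rank $\beta+1$, the generic paths of Gonzalez and Knight [GK] give a $\Delta^0_{2\beta+1}$ operator. The best previous result is the following.

**Theorem A** (Gonzalez, Harrison-Trainor and Knight [GHK, Theorem 1.1]). *For each computable ordinal $\alpha\ge1$ there is an effective $\Delta^0_\alpha$ operator that takes copies of $T_{\mathcal A}$ to copies of $\mathcal A$, for all $\mathcal A$ of ELL-rank at most $\alpha$. In particular, it does so for all $\mathcal A$ of Scott rank at most $\alpha$.*

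They show that this is optimal for finite $\alpha$ and for $\alpha=\omega$. They ask whether, for $\alpha\ge\omega+1$, some $\boldsymbol\Delta^0_\beta$ operator with $\beta<\alpha$ works for all structures of Scott rank at most $\alpha$ [GHK, Question 4.5].

Theirs is the only earlier proof of Theorem A that I know. It has four cases. In the main case, $\alpha=n$ is finite and $n$ workers run simultaneously, passing requests down and accepting completed steps at true stages. A simultaneous induction over the whole construction shows that their guesses about one another do no harm. The infinite successor case is sketched as an adaptation.

### What is new

We give a simpler proof, and it yields a stronger statement.

**Theorem B.** *Theorem A holds. Moreover, if $\alpha=\lambda+n$ with $\lambda$ a limit ordinal and $n$ finite, the operator can be taken to be effective $\Delta^0_\lambda$.*

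The idea is to remove jumps from a *winning strategy* for building $\mathcal A$. Elements created because of a wrong guess can be treated as part of the opponent's move, and a winning strategy already copes with every such move. So the jumps can be removed one at a time, by a single finite-injury lemma (Lemma 3) that uses the previous strategy as a black box. No interacting workers, true stages or metatheorem are needed, and one induction covers all $\alpha$.

Several ingredients come from earlier work, and we prove them all here. Lemma 2 is the generic path argument of [HM, GK, GHK], phrased as a strategy. Lemma 1(b) is the back-and-forth step by which the workers of [GHK] modify requests, and our count of jumps for finite $\alpha$ is theirs. The game is a variant of the Banach–Mazur games of Krawczyk and Kubiś [KK], with an opponent modelled on the extender in Montalbán's game metatheorem [M2]. Removing one jump at a time from *structures* is familiar from strong jump inversion [C+, Ma].

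## 2. Maps between nodes

Fix $\mathcal A$ and a copy $T$ of $T_{\mathcal A}$. None of the programs below depends on $\mathcal A$ or $T$ except through its oracle.

Call a finite partial injection $f$ of $\mathcal A$ *$\beta$-good* if $\bar a\equiv_\beta f(\bar a)$, where $\bar a$ lists the domain of $f$. By a routine induction, the choice of listing is irrelevant, and the $\beta$-good functions are closed under restriction, inverse and composition. They include the finite identity functions, and they are $\gamma$-good for all $\gamma<\beta$. For $\beta>0$, the definition of $\equiv_\beta$ now reads:

> **(1)** $f$ is $\beta$-good if and only if, for every $\gamma<\beta$ and every finite $F\subseteq\mathcal A$, each of $f$ and $f^{-1}$ has a $\gamma$-good extension whose domain contains $F$.

For the analysis only, fix an isomorphism $T\cong T_{\mathcal A}$. Let $A_\sigma$ be the finite substructure of $\mathcal A$ listed by the tuple that $\sigma$ represents. Write $\sigma\preceq\tau$ if $\tau$ is $\sigma$ or a descendant of $\sigma$. This relation is $T$-computable, and it implies $A_\sigma\subseteq A_\tau$. By the definition of the tree:

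> **(2)** For every node $\sigma$ and finite $F\subseteq\mathcal A$ there is $\tau\succeq\sigma$ with $F\subseteq A_\tau$.

A *map* $f:\sigma\to\tau$ is an injection $A_\sigma\to A_\tau$. Programs handle it through its code, which consists of $\sigma$, $\tau$ and the induced function between positions in the two tuples. If $\tau'\succeq\tau$, the same function on positions codes $f$ as a map $\sigma\to\tau'$.

Let $E_\beta$ be the set of $\beta$-good maps. Let $I$ be the set of inclusion maps $\sigma\to\tau$ with $\sigma\preceq\tau$. Then $I$ is $T$-computable, and $I\subseteq E_\beta$ for all $\beta$.

**Lemma 1.**

(a) *$E_0$ is $T$-computable. For computable $\beta>0$, the set $E_\beta$ is $\Pi^0_{2\beta}(T)$, uniformly in a notation for $\beta$.*

(b) *If $f:\nu\to\sigma$ and $g:\nu\to\rho$ are in $E_{k+1}$, then there are $\rho'\succeq\rho$ and $h:\sigma\to\rho'$ in $E_k$ with $hf=g$.*

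*Proof.* (a) The labels decide $E_0$. For $\beta>0$, (1) and (2) show that $f:\sigma\to\tau$ is in $E_\beta$ exactly when, for all $\gamma<\beta$:

- for every $\sigma'\succeq\sigma$ there are $\tau'\succeq\tau$ and a map $\sigma'\to\tau'$ in $E_\gamma$ extending $f$; and
- for every $\tau'\succeq\tau$ there are $\sigma'\succeq\sigma$ and a map $\tau'\to\sigma'$ in $E_\gamma$ extending $f^{-1}$.

Here "extending" can be read off the codes. So the condition is $\forall\exists$ over the sets $E_\gamma$ for $\gamma<\beta$. Since $2\gamma+1<2\beta$, the claim follows by effective transfinite recursion.

(b) The function $gf^{-1}$ is $(k+1)$-good, and its domain is contained in $A_\sigma$. By (1), it extends to a $k$-good function $h$ with domain $A_\sigma$. By (2), the range of $h$ lies in $A_{\rho'}$ for some $\rho'\succeq\rho$. ∎

## 3. The game

Let $M$ be a set of maps with $I\subseteq M\subseteq E_0$. The game $G(M)$ starts at the root $\sigma_0$ of $T$. In round $s=0,1,2,\dots$:

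- **Builder** plays a map $f_s:\sigma_s\to\rho_s$ in $M$.
- **Extender** chooses a proper descendant $\sigma_{s+1}$ of $\rho_s$.

A play determines a chain of embeddings

$$A_{\sigma_0}\xrightarrow{f_0}A_{\sigma_1}\xrightarrow{f_1}A_{\sigma_2}\xrightarrow{f_2}\cdots.$$

Builder wins if the direct limit of this chain is isomorphic to $\mathcal A$.

A *position* is a finite sequence of complete rounds. After $s$ rounds, the *current node* is $\sigma_s$. Strategies are always Builder's, and a strategy need only be defined on the positions that follow it.

**Lemma 2.** *Suppose $\mathcal A$ has ELL-rank at most the computable ordinal $\alpha$. If $Y$ computes $T$ and decides $E_\beta$ uniformly for $\beta<\alpha$, then $Y$ uniformly computes a winning strategy for $G(I)$.*

*Proof.* List all triples $(\nu,\tau,\beta)$ with $\nu\preceq\tau$ and $\beta<\alpha$, each infinitely often. In round $s$, Builder considers the $s$th triple.

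If $\nu\not\preceq\sigma_s$, she plays the identity. Otherwise she searches for a node $\rho\succeq\sigma_s$ and a map $\tau\to\rho$ in $E_\beta$ that fixes $A_\nu$ pointwise, and then plays the inclusion $\sigma_s\to\rho$. Fixing $A_\nu$ is a condition on codes, because $\tau$ and $\rho$ both extend $\nu$. The search succeeds, since by (2) some $\rho\succeq\sigma_s$ has $A_\tau\subseteq A_\rho$.

The limit of any resulting play is the substructure $B=\bigcup_sA_{\sigma_s}$ of $\mathcal A$. With all back-and-forth relations evaluated in $\mathcal A$, it has the following property.

> **(3)** For all $\bar b\in B$, $\bar c\in\mathcal A$ and $\beta<\alpha$ there is $\bar c'\in B$ with $\bar b\bar c\equiv_\beta\bar b\bar c'$.

To see this, choose $\nu=\sigma_t$ with $\bar b\in A_\nu$, and choose $\tau\succeq\nu$ with $\bar c\in A_\tau$. Builder considers $(\nu,\tau,\beta)$ in some round after $t$. The map she finds sends $\bar c$ to a suitable $\bar c'$.

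Let $\delta\le\alpha$ be the ELL-rank of $\mathcal A$. We show that the pairs $(\bar b,\bar a)$ with $\bar b\in B$, $\bar a\in\mathcal A$ and $\bar b\equiv_\delta\bar a$ form a back-and-forth system. Such pairs preserve atomic types, and the empty pair is one of them. Let $(\bar b,\bar a)$ be such a pair.

*Forth.* Given $b\in B$, take $\beta<\delta$ and $\bar e$ as in $(R_\delta)$ for $\bar bb$. Since $\bar b\equiv_\delta\bar a$, there are $a,\bar e'$ with $\bar bb\bar e\equiv_\beta\bar aa\bar e'$. Hence $\bar bb\equiv_\delta\bar aa$.

*Back.* Given $a\in\mathcal A$, take $\beta<\delta$ and $\bar e$ as in $(R_\delta)$ for $\bar aa$. There are $b,\bar e'$ with $\bar aa\bar e\equiv_\beta\bar bb\bar e'$, and by (3) we may take them in $B$. Again $\bar bb\equiv_\delta\bar aa$.

Thus $B\cong\mathcal A$. ∎

## 4. Removing one jump

**Lemma 3.** *Let $I\subseteq M\subseteq E_{k+1}$, and suppose $X$ computes $T$, $M$ and $E_k$. If $X'$ computes a winning strategy $S$ for $G(M)$, then $X$ computes a winning strategy for $G(E_k)$. A program for the new strategy is obtained effectively from the given programs.*

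*Proof.* For a position $p$ of $G(M)$, define $S_s(p)$ as follows. Run the program for $S$ on $p$ for $s$ steps, using the stage-$s$ enumeration of $X'$ as oracle. If it returns a legal move, let $S_s(p)$ be that move. Otherwise let $S_s(p)$ be the identity on the current node.

Then $S_s(p)$ is $X$-computable in $s$ and $p$, and is always legal. If $p$ follows $S$, then $S_s(p)=S(p)$ for all large $s$.

**The strategy.** While playing the real game $G(E_k)$, Builder keeps an imagined position $p_s$ of $G(M)$ whose current node is the real current node $\sigma_s$. Initially $p_0$ is empty. In round $s$ she does three things.

1. *Rewind.* Let $q_s$ be the longest initial segment of $p_s$ that follows $S_s$, and let $\nu$ be its current node. Let $f:\nu\to\sigma_s$ be the composite of the maps of $p_s$ after $q_s$, or the identity if there are none. Let $g:\nu\to\rho$ be the move $S_s(q_s)$.

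2. *Move.* Both $f$ and $g$ are in $E_{k+1}$. By Lemma 1(b), a search finds $\rho'\succeq\rho$ and $h:\sigma_s\to\rho'$ in $E_k$ with $hf=g$. She plays $h$ in the real game.

3. *Record.* Extender answers with some $\sigma_{s+1}\succ\rho'$. Let $p_{s+1}$ be $q_s$ followed by one round in which Builder plays $g$ and Extender answers $\sigma_{s+1}$. This round is legal because $\sigma_{s+1}\succ\rho$.

This strategy is $X$-computable. Fix any real play that follows it.

**Each imagined chain is a subchain of the real chain.** Precisely, the nodes of $p_s$ are $\sigma_{i_0},\dots,\sigma_{i_r}$ for indices $0=i_0<\dots<i_r=s$, and its maps are the composites of the real maps between these indices. Rewinding just truncates this list. Since $g=hf$, recording restores the property when we append the index $s+1$.

**The imagined positions converge to a play that follows $S$.** Call a position *permanent* if it follows $S$ and is an initial segment of $q_s$ for all large $s$. The empty position is permanent. We show that each permanent $p$ has a permanent extension by one round.

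Choose $t$ such that, for all $s\ge t$, the position $q_s$ extends $p$, and $S_s$ agrees with $S$ on every initial segment of $p$, including $p$ itself. The position $p_{t+1}$ follows $S_t$ and properly extends $p$. Let $p^+$ be its initial segment with one more round than $p$. By the choice of $t$, the position $p^+$ follows $S$, and it follows $S_s$ for every $s\ge t$. So no later rewinding discards any part of $p^+$, and $p^+$ is permanent.

We obtain an infinite play of $G(M)$ that follows $S$, so its direct limit is isomorphic to $\mathcal A$. Each of its rounds is eventually never discarded, and so keeps its index. Its chain is therefore an infinite subchain of the real chain. The two chains have isomorphic direct limits, so Builder wins the real play. ∎

## 5. Proof of Theorem B

Let $\mathcal A$ have ELL-rank at most $\alpha$. Define a number $m$ and an oracle $X$ by

$$(m,X)=\begin{cases}(\alpha-1,\ T^{(\alpha-1)})&\text{if $\alpha$ is finite},\\[2pt] (2n,\ T^{(\lambda)})&\text{if $\alpha=\lambda+n$, with $\lambda$ a limit and $0\le n<\omega$.}\end{cases}$$

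We must compute a copy of $\mathcal A$ uniformly from $X$. Put $M_m=I$, and put $M_k=E_k$ for $k<m$. We show, by downward induction on $k\le m$, that $X^{(k)}$ computes a winning strategy for $G(M_k)$.

The oracle $X^{(m)}$ is $T^{(2\alpha-2)}$ for finite $\alpha$ and $T^{(2\alpha)}$ for infinite $\alpha$. By Lemma 1(a), it decides $E_\beta$ uniformly for $\beta<\alpha$. So Lemma 2 gives the case $k=m$.

Now let $k<m$. Since $X$ computes $T^{(m)}$, the oracle $X^{(k)}$ computes $T^{(m+k)}$. It decides $E_k$, because $2k\le m+k$. It also decides $M_{k+1}$: either $M_{k+1}=I$, or $k+2\le m$ and hence $2(k+1)\le m+k$. As $I\subseteq M_{k+1}\subseteq E_{k+1}$, Lemma 3 gives the induction step.

Thus $X$ computes a winning strategy for $G(M_0)$. Play it against the Extender who always chooses the least child. This gives an $X$-computable chain of embeddings of strictly growing finite structures, whose diagrams are given by the labels. Numbering the elements in order of appearance presents the direct limit on $\omega$, and this limit is isomorphic to $\mathcal A$.

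All the programs used depend only on the language and a notation for $\alpha$. They therefore combine into a single Turing functional with oracle $X$. This proves Theorem B, and with it Theorem A. ∎

For a $Z$-computable ordinal $\alpha$, the same proof works with $T\oplus Z$ in place of $T$ in the oracles. This gives the relativized theorem, and hence the boldface one.

**Corollary.** *For every countable $\alpha\ge1$, a $\boldsymbol\Delta^0_\alpha$ operator recovers all structures of ELL-rank at most $\alpha$ from their trees of tuples. If $\alpha=\lambda+n$ with $\lambda$ a limit and $n$ finite, a $\boldsymbol\Delta^0_\lambda$ operator does so.*

In particular, Question 4.5 of [GHK] has a positive answer for every infinite successor ordinal $\alpha$. We do not settle it for limit ordinals $\alpha>\omega$.
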